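\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[headings]{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\H{\mathcal H}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\HI{H_{\mathsf I}}
\def\HO{H_{\mathsf O}}
\def\dist{\mathsf{dist}}
\def\Rng{\mathsf{Rng}}
\def\rmin{r_{\mathsf{min}}}
\def\rmax{r_{\mathsf{max}}}
\def\hmin{\widehat r_{\mathsf{min},N}}
\def\hmax{\widehat r_{\mathsf{max},N}}

\begin{document}
\title[Tortuosity and constrictivity in bounded windows]{Estimation of geodesic tortuosity and constrictivity in bounded windows without percolation assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
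Neumann, Hirsch, Stan\v{e}k, Bene\v{s} and Schmidt showed that geodesic tortuosity and constrictivity can be estimated consistently from a bounded window, provided that the window eventually contains all relevant paths. For constrictivity, consistency remained open even in their fuel-cell model. We remove the proviso for all ergodic random closed sets, without any lateral plus sampling. For stationary isotropic sets, we show that a margin $M$ causes a bias of order at most $M^{-1/2}$ in the intruded volume. Only a first moment for the local number of components is assumed, and the exponent is optimal. In the fuel-cell model, we obtain strong consistency in every dimension, and a polynomial rate of almost sure convergence in every dimension $d\ge3$, for all intensities.
\end{abstract}

\maketitle

\section{Introduction}

Transport through a porous or composite material is slowed down by detours and by bottlenecks. The first effect is measured by \emph{geodesic tortuosity}. The second is measured by \emph{constrictivity} \cite{holzer}, which compares the radius $\rmin$ of balls that can be pushed into the material with the radius $\rmax$ of balls that fit into it. Both characteristics are used to predict effective conductivity from image data \cite{stenzel}.

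Their statistical theory was initiated by Neumann, Hirsch, Stan\v{e}k, Bene\v{s} and Schmidt \cite{N}, whose results are, to our knowledge, still the strongest available. They first prove consistency for estimators that use the entire unbounded random set. For estimators computed from a bounded window, they assume that eventually no relevant connection is cut off \cite[Corollaries 4 and 8]{N}. For constrictivity, this is a hard percolation condition. It is studied in \cite{N} for a fuel-cell model built from relative neighborhood graphs (RNG), in dimension three and for very small or very large balls. The outcome is that the estimator of $\rmin$ eventually stays in some fixed interval around $\rmin$ \cite[Theorem 15 and Corollary 16]{N}. Its consistency is left conditional on a conjecture about the intermediate radii.

In this paper, we control the proportion of points that are affected by the edge of the window, and do not try to exclude such points altogether. This has three consequences.

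First, the conditions on connections can be dropped for every ergodic random closed set. For constrictivity we use the estimator of \cite{N}, in a window with a margin above the material as well as below it. For tortuosity a border correction is needed, and we show by an example that the uncorrected estimator can diverge.

Second, isotropy forces the proportion of affected points to decay like $M^{-1/2}$ in the margin $M$. This requires no independence, no correlation inequality and no information about percolation thresholds. The reason is a deterministic inequality: for a random direction, only a small part of a large set lies close to its lowest point.

Third, constrictivity is estimated strongly consistently in the RNG model. In dimension three, a window of width $N$ with margin $N^\alpha$ gives an almost sure error $O(N^{-\alpha/2})$ for every $\alpha<4/5$. This covers the three values of $\alpha$ simulated in \cite{N}, and it remains true if $\rmin$ is a critical radius for percolation.

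Section~\ref{sec:def} contains the definitions and main results. The general consistency theorems are proved in Section~\ref{sec:proofs}, edge effects are bounded in Section~\ref{sec:edge}, and the RNG model is treated in Section~\ref{sec:rng}. Two examples are constructed in the appendices.

\section{Definitions and main results}\label{sec:def}

\subsection{Preliminaries}
Let $d\ge2$. We write $b(x,r)$ and $B(x,r)$ for open and closed balls, $o$ for the origin, $\mathring F$ for the interior of $F$, $\nu_d$ for Lebesgue measure and $\H_k$ for Hausdorff measure. The inlet and outlet are $\HI=\{x_d=0\}$ and $\HO=\{x_d=1\}$. For $t>0$, put
$$W_t=[-t/2,t/2]^{d-1}\times[0,1],\qquad H_{\mathsf I,t}=\HI\cap W_t.$$
Constants $c,C>0$ may change from line to line, and $\sup\emptyset=0$.

Let $F\subset\R^d$ be closed and $r\ge0$. We denote by $\gamma_F(x)\in[0,\infty]$ the infimum of $\H_1(f([0,1]))$ over Lipschitz paths $f$ in $\mathring F$ from $x$ to $\HO$. The \emph{opening} $\Psi_r(F)$ is the union of all closed balls of radius $r$ contained in $F$. The open set
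$$U_r(F)=\{y:B(y,r)\subset\mathring F\}$$
is the interior of the erosion of $F$ by $B(o,r)$. The \emph{intruded set} $Z_{F,r}$ is the union of the balls $B(y,r)$ over all $y$ that are joined to $\HI$ by a path in $U_r(F)$.

Clearly $Z_{F,r}\subset\Psi_r(F)\subset F$, and both sets increase with $F$. Both also decrease with $r$. Indeed, if $s\le r$, $y\in U_r(F)$ and $x\in B(y,r)$, then moving $y$ towards $x$ by at most $r-s$ shows that
\begin{equation}\label{eq:move}
y\text{ is joined to }B(x,s)\text{ by a segment in }U_s(F)\cap B(x,r).
\end{equation}
We also note that
\begin{equation}\label{eq:loc}
U_r(F\cap B(x,R))=U_r(F)\cap b(x,R-r)\qquad\text{for }R>r.
\end{equation}
Connections in open sets can be tested by polygonal paths with rational intermediate vertices. Hence, as in \cite[Section 3]{N}, the quantities considered below are jointly measurable in $x$ and $F$.

\subsection{Definitions}
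Let $\Xi$ be a random closed set that is \emph{$\R^{d-1}$-stationary}, meaning that its law is invariant under shifts along $\HI$. Put
$$p=\E\nu_d(\Xi\cap W_1),\qquad v(r)=\E\nu_d(Z_{\Xi,r}\cap W_1),\qquad w(r)=\E\nu_d(\Psi_r(\Xi)\cap W_1).$$
Following \cite{N}, the \emph{mean geodesic tortuosity} is $\tau=\E[\gamma_\Xi(o)\mid\gamma_\Xi(o)<\infty]$, with $\tau=\infty$ if the condition has probability zero. The \emph{constrictivity} is $\beta=(\rmin/\rmax)^{d-1}$, where
$$\rmin=\sup\{r\ge0:2v(r)\ge p\},\qquad \rmax=\sup\{r\ge0:2w(r)\ge p\}.$$

For integers $N\ge1$, we observe $\Xi$ in a deterministic closed window $D_N$ with
\begin{equation}\label{eq:window}
D_N\supset[-N/2,N/2]^{d-1}\times[-M_N,1+M_N].
\end{equation}
We call $M_N\ge1$ the \emph{margin}. No enlargement in the first $d-1$ directions is required. For $x\in W_N$, the window contains the ball around $x$ of radius
$$R_N(x)=\min\Big\{M_N,\ N/2-\max_{i<d}|x_i|\Big\}.$$

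\subsection{Consistent estimators}
In this subsection, $\Xi$ is $\R^{d-1}$-stationary and ergodic under shifts along $\HI$, and $M_N\to\infty$ arbitrarily slowly.

\subsubsection{Mean geodesic tortuosity}
We keep only the starting points whose geodesic length can be certified from the data. This is a border correction in the spirit of Hanisch \cite{hanisch}. With the convention $0/0=\infty$, put
$$E_N=\{x\in H_{\mathsf I,N}:\gamma_{\Xi\cap D_N}(x)<R_N(x)\},\qquad
\widetilde\tau_N=\frac1{\H_{d-1}(E_N)}\int_{E_N}\gamma_{\Xi\cap D_N}\,\mathrm d\H_{d-1}.$$

\begin{theorem}\label{thm:tau}
Almost surely, $\widetilde\tau_N\to\tau$ as $N\to\infty$, whether or not $\tau$ is finite.
\end{theorem}

The estimator of \cite{N} averages over all $x\in H_{\mathsf I,N}$ with $\gamma_{\Xi\cap D_N}(x)<\infty$. Appendix~\ref{app:tau} shows that this average can tend to infinity even if the geodesic length has all exponential moments.

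\subsubsection{Constrictivity}
Put $\widehat p_N=N^{1-d}\nu_d(\Xi\cap W_N)$ and
$$\widehat v_N(r)=N^{1-d}\nu_d(Z_{\Xi\cap D_N,r}\cap W_N),\qquad
\widehat w_N(r)=N^{1-d}\nu_d(\Psi_r(\Xi\cap D_N)\cap W_N).$$
The estimators are
$$\hmin=\sup\{r\ge0:2\widehat v_N(r)\ge\widehat p_N\},\qquad
\hmax=\sup\{r\ge0:2\widehat w_N(r)\ge\widehat p_N\},$$
and $\widehat\beta_N=(\hmin/\hmax)^{d-1}$.

\begin{theorem}\label{thm:cons}
For each $r\ge0$, almost surely $\widehat v_N(r)\to v(r)$ and $\widehat w_N(r)\to w(r)$. Moreover:
\begin{enumerate}
\item[(i)] If $2v(r)=p$ has at most one solution $r>0$, then $\hmin\to\rmin$ almost surely.
\item[(ii)] If $2w(r)=p$ has at most one solution $r>0$, then $\hmax\to\rmax$ almost surely.
\end{enumerate}
\end{theorem}

The hypotheses in (i) and (ii) are exactly those of \cite[Theorems 5 and 6]{N}, where all of $\Xi$ is observed. Thus, the restriction to a bounded window costs no further assumption.

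\subsection{Size of the edge effects}
We call $\Xi$ \emph{motion invariant} if its law is invariant under all translations and rotations. For $0\le s\le r$, let $n_{r,s}(y)$ be the number of components of $U_s(\Xi)\cap b(y,10)$ that meet $U_r(\Xi)\cap b(y,1)$. Put $\kappa(r,s)=\E n_{r,s}(o)$.

\begin{theorem}\label{thm:bias}
\begin{enumerate}
\item[(i)] Let $\Xi$ be motion invariant and $0\le s\le r\le r_*$. Then
$$v(r)-C\,\frac{1+\kappa(r,s)}{\sqrt{\min\{M_N,N\}}}\le\E\widehat v_N(s)\le v(s)$$
for all $N\ge1$, where $C$ depends only on $d$ and $r_*$.
\item[(ii)] The exponent is optimal. Let $r=1/100$. There are $c,C>0$, depending only on $d$, such that for every $M\ge1$ some motion-invariant $\Xi$ with $\kappa(r,r)\le C$ satisfies
$$v(r)-\E\widehat v_N(r)\ge cM^{-1/2}\qquad\text{whenever }D_N\subset\{x_d\le1+M\}.$$
\end{enumerate}
\end{theorem}

For $s=r$, part (i) bounds the bias of $\widehat v_N(r)$ as soon as $\kappa(r,r)<\infty$. For $s<r$, the constant $\kappa(r,s)$ is always finite. Indeed, with $\eps=\min\{1,r-s\}$, every counted component contains an open $\eps$-ball centered in $b(o,1)$, so that $\kappa(r,s)\le(2/\eps)^d$.

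\subsection{The multi-phase RNG model}
Two points $x,y$ of a locally finite set $\varphi\subset\R^d$ are joined by an edge if no other $z\in\varphi$ satisfies $\max\{|x-z|,|y-z|\}\le|x-y|$. Let $\Rng(\varphi)$ be the union of $\varphi$ and these line segments. For $k\ge2$ and $\Phi=(\varphi_1,\dots,\varphi_k)$, put
$$\Xi(\Phi)=\{x:\dist(x,\Rng(\varphi_1))\le\dist(x,\Rng(\varphi_i))\text{ for }2\le i\le k\}.$$
The model of \cite[Section 5.1]{N} is $\Xi=\Xi(X)$, where $X=(X^{(1)},\dots,X^{(k)})$ consists of independent homogeneous Poisson processes with intensities $\lambda_1,\dots,\lambda_k>0$.

\begin{theorem}\label{thm:rng}
Let $\Xi=\Xi(X)$, with arbitrary $d\ge2$, $k\ge2$ and $\lambda_1,\dots,\lambda_k>0$.
\begin{enumerate}
\item[(i)] If $M_N\to\infty$, then $\hmin$, $\hmax$ and $\widehat\beta_N$ are strongly consistent.
\item[(ii)] Assume that $\rmin>0$, which always holds for $d\ge3$. If $M_N\ge N^\alpha$ with $0<\alpha<\frac{2d-2}{2d-1}$, then almost surely
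$$|\hmin-\rmin|+|\hmax-\rmax|+|\widehat\beta_N-\beta|=O(N^{-\alpha/2}).$$
\end{enumerate}
\end{theorem}

\begin{remark}
The window $W_N^\alpha$ defined in \cite{N} ends at the outlet, although the domain simulated there extends beyond it. A margin above the outlet, as in \eqref{eq:window}, is necessary. If $D\subset\{x_d\le1\}$, then $Z_{\Xi\cap D,r}=\emptyset$ for $r\ge1$, so the estimate of $\rmin$ is at most $1$ whenever $\widehat p_N>0$. On the other hand, $v(2)\ge\P(B(o,3)\subset\Xi)$. By scaling and Lemma~\ref{lem:basic} below, this exceeds $p/2$ once all intensities are multiplied by a small common factor. Then $\rmin\ge2$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:rng} gives the consistency that motivated the conjecture after \cite[Theorem 15]{N}. It does not decide whether, at intermediate radii, the window eventually preserves every single connection. Also, we do not claim that the rate in Theorem~\ref{thm:rng} is optimal for this particular model.
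\end{remark}

\section{Proofs of consistency}\label{sec:proofs}

Both proofs place the estimator between two ergodic averages. We use the pointwise ergodic theorem for $\R^{d-1}$-actions \cite[Theorem 6.2]{chiu}: the averages of an integrable stationary ergodic field over growing centered cubes converge almost surely to its mean.

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
A path from $x$ of length less than $R_N(x)$ stays in the interior of $D_N$. Hence $E_N=\{x\in H_{\mathsf I,N}:\gamma_\Xi(x)<R_N(x)\}$, and $\gamma_{\Xi\cap D_N}=\gamma_\Xi$ on $E_N$. Fix an integer $R\ge1$ and $i\in\{0,1\}$. For large $N$, integrating with respect to $\H_{d-1}$, we get
$$\int_{H_{\mathsf I,N-2R}}\gamma_\Xi^i\one\{\gamma_\Xi<R\}\le\int_{E_N}\gamma_{\Xi\cap D_N}^i\le\int_{H_{\mathsf I,N}}\gamma_\Xi^i\one\{\gamma_\Xi<\infty\}.$$
Divide by $N^{d-1}$, and let first $N$ and then $R$ tend to infinity. By the ergodic theorem and monotone convergence, the middle term converges almost surely to $\E[\gamma_\Xi(o)^i\one\{\gamma_\Xi(o)<\infty\}]$. If this expectation is infinite, only the lower bound is needed. Taking the quotient proves the claim when $\P(\gamma_\Xi(o)<\infty)>0$. Otherwise $E_N$ is almost surely a null set, and $\widetilde\tau_N=\infty=\tau$.
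\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Define
\begin{equation}\label{eq:xi}
\xi_{r,R}(x)=\one\{x\in Z_{\Xi\cap B(x,R),r}\}.
\end{equation}
Paths are compact, so \eqref{eq:loc} shows that $\xi_{r,R}(x)$ increases to $\one\{x\in Z_{\Xi,r}\}$ as $R\to\infty$. For fixed $R$ and large $N$, monotonicity in the set gives
$$\int_{W_{N-2R}}\xi_{r,R}(x)\,\mathrm dx\le N^{d-1}\widehat v_N(r)\le\nu_d(Z_{\Xi,r}\cap W_N).$$
The ergodic theorem and monotone convergence yield $\widehat v_N(r)\to v(r)$ almost surely. The same argument applies to $\widehat w_N(r)$, because the event $\{x\in\Psi_r(\Xi)\}$ is unchanged when $\Xi$ is replaced by $\Xi\cap B(x,R)$ with $R\ge2r$. In particular, $\widehat p_N=\widehat w_N(0)\to p$.

Now assume the hypothesis of (i). If $0<r<\rmin$, then $2v(r)>p$, since otherwise $2v=p$ on all of $[r,\rmin)$. Thus $\hmin\ge r$ eventually. If $r>\rmin$, then $2v(r)<p$. As $\widehat v_N$ is nonincreasing, $\hmin\le r$ eventually. Applying this to all rational $r$ proves (i), and the proof of (ii) is identical.
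\end{proof}

\section{Analysis of edge effects}\label{sec:edge}

In this section, $\Xi$ is motion invariant, $0\le s\le r\le r_*$, and $U_r=U_r(\Xi)$. We put $a=r_*+1$, and constants depend only on $d$ and $r_*$. We prove part (i) of Theorem~\ref{thm:bias}. Part (ii) is proved in Appendix~\ref{app:sharp}.

\subsection{Large components in a half-space}
For $R\ge100a$, $x\in\R^d$ and a unit vector $u$, let $T_R(x,u)$ be the event that some $y\in U_r\cap B(x,r)$ has the following two properties:
\begin{enumerate}
\item[\bf(L)] $y$ is joined within $U_r\cap b(x,R-r)$ to a point outside $B(x,R/2)$;
\item[\bf(H)] the component of $y$ in $U_s\cap b(x,R-s)$ is contained in $\{z:\langle z-x,u\rangle\le1\}$.
\end{enumerate}
Let $e_d$ be the last unit vector. For $0\le x_d\le1$, we claim that
\begin{equation}\label{eq:trap}
\{x\in Z_{\Xi,r}\setminus Z_{\Xi\cap B(x,R),s}\}\subset T_R(x,e_d)\cup T_R(x,-e_d).
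\end{equation}
Indeed, on the left-hand event some $y\in B(x,r)$ is joined to $\HI$ by a path in $U_r$. By \eqref{eq:move}, the component $S$ of $y$ in $U_s\cap b(x,R-s)$ meets $B(x,s)$. By \eqref{eq:loc}, it therefore misses $\HI$. So the path leaves $b(x,R-s)$, which gives {\bf(L)}. Being connected, $S$ lies either above or below $\HI$. This gives {\bf(H)} with $u=-e_d$ or $u=e_d$, respectively.

\begin{proposition}\label{prop:trap}
For $R\ge100a$, we have $\P(T_R(x,u))\le C\kappa(r,s)R^{-1/2}$.
\end{proposition}

\begin{proof}[Proof of part (i) of Theorem~\ref{thm:bias}]
The upper bound follows from monotonicity. For $x\in W_N$, we have $B(x,R_N(x))\subset D_N$. So \eqref{eq:trap} and Proposition~\ref{prop:trap} give
$$\P(x\in Z_{\Xi,r}\setminus Z_{\Xi\cap D_N,s})\le C(1+\kappa(r,s))R_N(x)^{-1/2},$$
the bound being trivial if $R_N(x)<100a$. It remains to note that
$$N^{1-d}\int_{W_N}R_N(x)^{-1/2}\,\mathrm dx\le M_N^{-1/2}+CN^{-1/2}.\qedhere$$
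\end{proof}

Proposition~\ref{prop:trap} rests on the following deterministic inequality. Its bound does not depend on the size or shape of the set. Let $\sigma$ be the uniform probability measure on the unit sphere.

\begin{lemma}\label{lem:cap}
For a nonempty compact set $A\subset\R^d$ and $a>0$, put
$$\omega_A(x)=\sigma\big(\{u:\langle z-x,u\rangle\le a\text{ for all }z\in A\}\big).$$
Then $\int_A\omega_A(x)^2\,\mathrm dx\le C_da^d$, where $C_d$ depends only on $d$.
\end{lemma}

We first deduce the proposition. We average over the direction and over the base point, the latter as in mass-transport arguments \cite{blps}.

\begin{proof}[Proof of Proposition~\ref{prop:trap}]
For a component $S$ of $U_s\cap b(o,R/4)$, put
$$S^*=S\cap U_r\cap b(o,R/8),\qquad A_S=\overline{S^*}\oplus B(o,r),\qquad m_S=\nu_d(S^*\oplus b(o,1)),$$
where $\oplus$ denotes Minkowski addition. Call $S$ \emph{long} if $S^*$ contains a connected set of diameter at least $R/32$.

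Suppose that $x\in b(o,R/16)$ and that $T_R(x,u)$ occurs, with witness $y$. Let $S$ be the component of $y$ in $U_s\cap b(o,R/4)$. We have $|y|\le R/16+R/100$, and the path in {\bf(L)} leaves $b(o,R/8)$. Hence $S$ is long, and $x\in A_S$. Since $b(o,R/4)\subset b(x,R-s)$, property {\bf(H)} gives $\langle z-x,u\rangle\le1+r\le a$ for all $z\in A_S$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:cap}, it follows that
\begin{equation}\label{eq:avg}
\int_{b(o,R/16)}\int\one_{T_R(x,u)}\,\sigma(\mathrm du)\,\mathrm dx\le\sum_{S\text{ long}}\int_{A_S}\omega_{A_S}(x)\,\mathrm dx\le C\sum_{S\text{ long}}\nu_d(A_S)^{1/2}.
\end{equation}

Take a maximal $2$-separated subset of $S^*$. The open unit balls around its points are disjoint, and the closed balls of radius $2+r$ cover $A_S$. Thus $\nu_d(A_S)\le Cm_S$. If $S$ is long, then $S^*$ contains at least $cR$ points that are $2$-separated, so $m_S\ge cR$. Consequently, the right-hand side of \eqref{eq:avg} is at most $CR^{-1/2}\sum_Sm_S$.

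If $|z|<R/8+1$, then $b(z,10)\subset b(o,R/4)$. Therefore, distinct sets $S$ with $S^*\cap b(z,1)\ne\emptyset$ contain distinct components counted by $n_{r,s}(z)$. This gives
$$\sum_Sm_S=\int\#\{S:S^*\cap b(z,1)\ne\emptyset\}\,\mathrm dz\le\int_{b(o,R/8+1)}n_{r,s}(z)\,\mathrm dz.$$
By motion invariance, $\P(T_R(x,u))$ depends on neither $x$ nor $u$. Taking expectations in \eqref{eq:avg}, we obtain $R^d\,\P(T_R(x,u))\le CR^{d-1/2}\kappa(r,s)$.
\end{proof}

\subsection{Proof of the geometric inequality}
We use the gradient of a logarithmic Laplace transform as a change of variables. This device is taken from Klartag's work on the isotropic constant \cite{klartag}.

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
By scaling, we may assume that $a=1$. Let $K$ be the convex hull of $A$, and put
$$\psi_x(\eta)=\max_{z\in K}\langle z-x,\eta\rangle+|\eta|,\qquad\Lambda(x)=\int_{\R^d}e^{-\psi_x(\eta)}\,\mathrm d\eta.$$
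Since $\psi_x(\eta)\ge(1-\dist(x,K))|\eta|$, the function $\Lambda$ is finite and smooth on the open convex set $K\oplus b(o,1)$. The gradient $m(x)$ and the Hessian $\Sigma(x)$ of $\log\Lambda$ are the mean and the covariance matrix of the probability density $f_x=e^{-\psi_x}/\Lambda(x)$. In particular, $\Sigma(x)$ is positive definite, so $m$ is injective.

Now let $x\in K$. We make three observations.

First, if $u$ is counted by $\omega_A(x)$, then $\psi_x(tu)\le2$ for $0\le t\le1$. Hence $\omega_A(x)\le C\Lambda(x)$.

Second, $\psi_x$ is positively homogeneous of degree one, so polar coordinates give $\int\psi_xf_x=d$. As $\psi_x(\eta)\ge|\eta|$, we get $|m(x)|\le d$.

Third, by Markov's inequality, $f_x$ gives mass at least $1/2$ to the ellipsoid
$$\{\eta:\langle\eta-m(x),\Sigma(x)^{-1}(\eta-m(x))\rangle\le2d\}.$$
Its volume is $C\sqrt{\det\Sigma(x)}$, and $f_x\le1/\Lambda(x)$. Hence $\Lambda(x)\le C\sqrt{\det\Sigma(x)}$.

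All these constants depend only on $d$. The change of variables formula now yields
$$\int_A\omega_A(x)^2\,\mathrm dx\le C\int_K\det\Sigma(x)\,\mathrm dx=C\nu_d(m(K))\le C\nu_d(B(o,d)).\qedhere$$
\end{proof}

\section{Constrictivity in the multi-phase RNG model}\label{sec:rng}

Throughout this section, $\Xi=\Xi(X)$, and constants may depend on the parameters of the model. The set $\Xi$ is motion invariant. It is a translation-equivariant factor of a Poisson process, hence mixing, and in particular ergodic under shifts along $\HI$. We write $G=\Rng(X^{(1)})$ and $G'=\bigcup_{i\ge2}\Rng(X^{(i)})$.

\subsection{Consistency and rate of convergence}
We need four auxiliary results, whose proofs follow that of the theorem.

\begin{lemma}\label{lem:basic}
Almost surely $X^{(2)}\cap\Xi=\emptyset$. Moreover, $\P(o\in\mathring\Xi)=p>0$, $0<\rmax<\infty$ and $\rmin\le\rmax$. If $d\ge3$, then $\rmin>0$.
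\end{lemma}

\begin{lemma}\label{lem:kappa}
For every $r_*>0$, we have $\sup_{r\le r_*}\kappa(r,r)<\infty$.
\end{lemma}

\begin{lemma}\label{lem:slope}
For $0<a_0<a_1$, there is $c>0$ such that
$$\min\{v(r)-v(r'),\,w(r)-w(r')\}\ge c(r'-r)\qquad\text{for }a_0\le r<r'\le a_1.$$
\end{lemma}

\begin{lemma}\label{lem:conc}
The following holds for all large $N$. Let $\log N\le R\le N$ and $\theta=(R/N)^{d-1}\log N$. For $x\in W_N$, let $\zeta(x)\in[0,1]$ be a measurable function of $x$ and $\Xi\cap B(x,R)$ with $\E\zeta(x)\le\mu$. Then, with probability at least $1-N^{-3}$,
$$\Big|N^{1-d}\int_{W_N}(\zeta(x)-\E\zeta(x))\,\mathrm dx\Big|\le C\big(\sqrt{\mu\theta}+\theta\big).$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rng}]
By Lemma~\ref{lem:slope}, both $v$ and $w$ are strictly decreasing on $(0,\infty)$. So part (i) follows from Theorem~\ref{thm:cons} and Lemma~\ref{lem:basic}.

For part (ii), put $\delta=N^{-\alpha/2}$ and $r_*=\rmax+1$. We claim that for large $N$, uniformly in $r\le r_*$,
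\begin{equation}\label{eq:dev}
\P\big(|\widehat v_N(r)-v(r)|+|\widehat w_N(r)-w(r)|>C\delta\big)\le N^{-2}.
\end{equation}
Let $R_j=2^{j-J}N^\alpha$ for $0\le j\le J$, where $J$ is chosen such that $\log N\le R_0<2\log N$. Using \eqref{eq:xi} and the events of Section~\ref{sec:edge} with $s=r$, define
$$\zeta_0=\xi_{r,R_0},\qquad\zeta_j=\xi_{r,R_j}-\xi_{r,R_{j-1}}\quad(1\le j\le J),\qquad\zeta_*(x)=\one_{T_{R_J}(x,e_d)\cup T_{R_J}(x,-e_d)}.$$
These fields take values in $\{0,1\}$. The value $\zeta_j(x)$ is determined by $\Xi\cap B(x,R_j)$, and $\zeta_*(x)$ is determined by $\Xi\cap B(x,R_J)$. By \eqref{eq:trap}, Proposition~\ref{prop:trap} and Lemma~\ref{lem:kappa}, for $x\in W_N$,
\begin{equation}\label{eq:means}
\E\zeta_j(x)\le CR_j^{-1/2}\quad(1\le j\le J),\qquad\E\zeta_*(x)\le C\delta.
\end{equation}
Furthermore, for $x\in W_N$,
\begin{equation}\label{eq:sandwich}
\sum_{j=0}^J\zeta_j(x)\one\{x\in W_{N-2R_j}\}\le\one\{x\in Z_{\Xi\cap D_N,r}\}\le\one\{x\in Z_{\Xi,r}\}\le\sum_{j=0}^J\zeta_j(x)+\zeta_*(x).
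\end{equation}
Here the left-hand sum either vanishes or telescopes to some $\xi_{r,R_j}(x)$ with $B(x,R_j)\subset D_N$. The last inequality is \eqref{eq:trap}.

Let $V^-$ and $V^+$ be the averages over $W_N$ of the two outer terms in \eqref{eq:sandwich}. Then $V^-\le\widehat v_N(r)\le V^+$ and $\E V^-\le v(r)\le\E V^+$. By \eqref{eq:means} and $\alpha<1$,
$$\E V^+-\E V^-\le C\Big(\frac{R_0}N+\sum_{j=1}^J\frac{R_j^{1/2}}N+\delta\Big)\le C\delta.$$
Next, apply Lemma~\ref{lem:conc} to each of the $O(\log N)$ summands of $V^-$ and $V^+$. Put $\theta_j=(R_j/N)^{d-1}\log N$. The assumption on $\alpha$ means that $(1-\alpha)(d-1)>\alpha/2$, so $\theta_J\le\delta$ for large $N$. Therefore
$$\theta_j\le2^{-(J-j)(d-1)}\delta,\qquad\big(R_j^{-1/2}\theta_j\big)^{1/2}\le2^{-(J-j)(2d-3)/4}\delta.$$
For $j=0$, we use $\mu=1$ and $\theta_0^{1/2}\le C(\log N)^{d/2}N^{-(d-1)/2}\le\delta$. Summing the geometric series gives $|V^\pm-\E V^\pm|\le C\delta$ outside an event of probability $O(N^{-3}\log N)$. This proves the bound for $\widehat v_N$.

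For $\widehat w_N$, the sets $\Psi_r(\Xi\cap D_N)$ and $\Psi_r(\Xi)$ agree on $W_{N-2R_0}$ once $R_0\ge2r_*$. One application of Lemma~\ref{lem:conc} with $R=R_0$ then completes the proof of \eqref{eq:dev}. The case $r=0$ also covers $\widehat p_N=\widehat w_N(0)$.

Finally, let $K$ be a large constant. By definition, $2v(\rmin-K\delta/2)\ge p>2v(\rmin+K\delta/2)$. For large $N$, Lemma~\ref{lem:slope} on $[\rmin/2,r_*]$ gives
$$2v(\rmin-K\delta)\ge p+cK\delta,\qquad2v(\rmin+K\delta)\le p-cK\delta.$$
If $K$ is large enough, \eqref{eq:dev} and the Borel--Cantelli lemma show that, almost surely, $2\widehat v_N(\rmin-K\delta)>\widehat p_N>2\widehat v_N(\rmin+K\delta)$ for all large $N$. Thus $|\hmin-\rmin|\le K\delta$ eventually. The same argument applies to $\hmax$. The bound for $\widehat\beta_N$ follows because $\rmax>0$.
\end{proof}

\subsection{Local structure of the model}
We begin with a stabilization lemma of the type used in \cite{py} and \cite[Section 5.3]{N}. Say that $\Phi=(\varphi_1,\dots,\varphi_k)$ is \emph{$L$-dense at $x$} if each $\varphi_i$ meets every open ball of radius $L$ contained in $B(x,4L)$.

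\begin{lemma}\label{lem:local}
If $\Phi$ is $L$-dense at $x$, then $\Xi(\Phi)$ and $\Xi(\Phi\cap B(x,6L))$ agree on $B(x,L)$. The probability that $X$ is not $L$-dense at $x$ is at most $Ce^{-cL^d}$.
\end{lemma}

\begin{proof}
Consider a segment between two points of $\varphi_i$ that contains a point $z\in B(x,2L)$. If its length is at least $2L$, then the ball having it as a diameter contains a closed ball of radius $L$ that contains $z$. The latter ball lies in $B(x,4L)$, so its interior meets $\varphi_i$. Hence the segment is an edge neither for $\Phi$ nor for $\Phi\cap B(x,6L)$. If its length is less than $2L$, then its endpoints, and all points that could prevent it from being an edge, lie in $B(x,6L)$.

Thus the graphs of the two configurations agree in $B(x,2L)$. Every point of $B(x,L)$ is within distance $L$ of each $\varphi_i$, and the first claim follows. For the second, there is a family of $C$ balls of radius $L/2$ such that every open ball of radius $L$ in $B(x,4L)$ contains one of them. It remains to use the Poisson void probabilities.
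\end{proof}

The proof also shows that $G$ and $G'$ are almost surely locally finite unions of segments, and hence closed.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
A point of $X^{(2)}$ belongs to $\Xi$ only if it lies on $G$, which is a null set independent of $X^{(2)}$. This proves the first claim.

The level sets of $\dist(\cdot,G)$ are null sets, so by stationarity $\dist(o,G)$ has no atoms. By independence, the open set $O=\{x:\dist(x,G)<\dist(x,G')\}\subset\Xi$ therefore satisfies $\P(o\in O)=p$. It almost surely contains $X^{(1)}$, so $p>0$. Also $w(r)\ge\P(B(o,r)\subset O)\to p$ as $r\to0$, which gives $\rmax>0$. If $o\in\Psi_r(\Xi)$, then some ball of radius $r$ in $B(o,2r)$ misses $X^{(2)}$. By Lemma~\ref{lem:local}, $w(r)\to0$ as $r\to\infty$, so $\rmax<\infty$. Since $v\le w$, we have $\rmin\le\rmax$.

Now let $d\ge3$. The set of $z$ with $G\cap(G'+z)\ne\emptyset$ is a countable union of parallelograms, and so a null set. By stationarity and independence, almost surely $G\cap G'=\emptyset$, that is, $G\subset O$. The RNG of a homogeneous Poisson process is almost surely connected \cite{hns}. By the triangle inequality, the segment from any $x\in O$ to a nearest point of $G$ lies in $O$. Hence $O$ is connected. It has points on both sides of $\HI$, so each $x\in O$ is joined to $\HI$ by a compact path in $O$. Thus $x\in Z_{\Xi,r}$ for small $r$. It follows that $v(r)\to p$ as $r\to0$, and $\rmin>0$.
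\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
We use the following consequence of cylindrical algebraic decomposition \cite[Chapter 11]{bpr}. A set defined by a first-order formula in $\ell$ real variables, free or quantified, involving $q$ polynomials of degree at most two, has at most $(2q)^{C(\ell)}$ connected components.

Let $L$ be the smallest integer $L\ge r_*+11$ such that $X$ is $L$-dense at $o$. Let $n$ be the number of points of $X$ in $B(o,6L)$. By Lemma~\ref{lem:local} and the Cauchy--Schwarz inequality, $n$ has finite moments of all orders. Let $G_L$ and $G'_L$ be the analogues of $G$ and $G'$ for these $n$ points. By Lemma~\ref{lem:local}, for $r\le r_*$ the set $U_r(\Xi)\cap b(o,10)$ consists of those $y\in b(o,10)$ for which
$$\exists t>r\ \ \forall z\ \ \forall z_2\ \ \exists z_1:\quad\big(|z-y|\le t,\ z_2\in G_L'\big)\Longrightarrow\big(z_1\in G_L,\ |z-z_1|\le|z-z_2|\big).$$
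This formula has $4d+1$ real variables and involves at most $Cn^2$ polynomials of degree at most two. Hence $n_{r,r}(o)\le Cn^C$, uniformly in $r\le r_*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Define $\zeta'(x)$ by replacing $\Xi$ with $\Xi(X\cap B(x,6R))$ in $\zeta(x)$. Since $d\ge2$ and $R\ge\log N$, Lemma~\ref{lem:local} gives $\P(\zeta'(x)\ne\zeta(x))\le N^{-d-4}$ for large $N$. By Markov's inequality, the average of $|\zeta-\zeta'|$ over $W_N$ exceeds $N^{-d}$ with probability at most $N^{-4}$. As $N^{-d}\le\theta$, it suffices to treat $\zeta'$, whose mean is at most $\mu+\theta$.

Divide $W_N$ into $\lfloor N/R\rfloor^{d-1}$ congruent boxes $Q_i$ of height $1$ and width between $R$ and $2R$. Group them into $14^{d-1}$ classes according to their lattice indices modulo $14$. Within a class, the variables $Y_i=N^{1-d}\int_{Q_i}\zeta'(x)\,\mathrm dx$ depend on $X$ in disjoint regions, so they are independent. They lie in $[0,h]$ with $h=(2R/N)^{d-1}$, and $\sum_i\operatorname{Var}Y_i\le h\sum_i\E Y_i\le h(\mu+\theta)$. By Bernstein's inequality, the sum over a class deviates from its mean by more than
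$$C\big(\sqrt{h(\mu+\theta)\log N}+h\log N\big)$$
with probability at most $N^{-4}$. Summing over the classes completes the proof.
\end{proof}

\subsection{Strict decrease of the intruded volume}
In \cite[Appendix A]{N}, the uniqueness conditions are verified for $d=3$ by an explicit point configuration. We use scaling, which works in every dimension and gives the linear bound needed above.

\begin{proof}[Proof of Lemma~\ref{lem:slope}]
Let $\rho(x,\Phi)=\sup\{r\ge0:x\in Z_{\Xi(\Phi),r}\}$. Dilations preserve $\HI$, so $\rho(sx,s\Phi)=s\rho(x,\Phi)$ for $s>0$. With $I=(r,r')$, monotonicity gives
\begin{equation}\label{eq:incr}
v(r)-v(r')\ge\int_0^1\P(\rho(te_d,X)\in I)\,\mathrm dt.
\end{equation}

We first construct an event on which $\rho$ is positive and locally determined. By Lemmas~\ref{lem:basic} and~\ref{lem:local}, there are $\eps\in(0,1)$ and $L\ge2$ such that, with positive probability,
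\begin{enumerate}
\item[(a)] $X$ is $L$-dense at $o$ and $B(o,2\eps)\subset\Xi$.
\end{enumerate}
This event depends only on $X\cap B(o,6L)$. It is therefore independent of the following event, which also has positive probability:
\begin{enumerate}
\item[(b)] every point of $\partial B(o,7L)$ is at distance less than $\eps$ from $X^{(2)}$.
\end{enumerate}
Now choose $L'\ge9L$ and then $n$ so large that, with positive probability, (a) and (b) hold together with
\begin{enumerate}
\item[(c)] $X$ is $L'$-dense at $o$, it has at most $n$ points in $B'=B(o,6L')$, and $X^{(2)}\cap\Xi\cap B(o,9L)=\emptyset$.
\end{enumerate}
Let $\mathcal A$ be the set of configurations satisfying (a)--(c). By Lemma~\ref{lem:local}, membership in $\mathcal A$ depends only on the restriction to $B'$.

Let $\Phi\in\mathcal A$ and $x=te_d$ with $0\le t\le\eps$. Then $o\in U_\eps(\Xi(\Phi))\cap\HI$, so $\rho(x,\Phi)\ge\eps$. By (a) and (c), no ball of radius $L$ containing $x$ lies in $\Xi(\Phi)$, so $\rho(x,\Phi)\le L$. For $q\in[\eps,L]$, conditions (b) and (c) show that $U_q(\Xi(\Phi))$ misses $\partial B(o,7L)$. Paths in this set starting from $B(x,q)$ thus stay in $b(o,7L)$. Hence $\rho(x,\Phi)$ is determined by $\Xi(\Phi)\cap B(o,9L)$, and so by $\Phi\cap B'$.

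Put $s_0=a_0/L$, $s_1=a_1/\eps$ and $\lambda=\sum_i\lambda_i$. The law of $(s^{-1}X)\cap B'$ with respect to that of $X\cap B'$ has density
$$s^{d\,\#\Phi}\exp\big((1-s^d)\lambda\nu_d(B')\big)$$
at a configuration $\Phi$ with $\#\Phi$ points. For $s\in[s_0,s_1]$ and $\#\Phi\le n$, this is bounded below by a positive constant. Let $t_0=\min\{\eps,1/s_1\}$. For every $s\in[s_0,s_1]$, inequality \eqref{eq:incr} then yields
\begin{align*}
v(r)-v(r')&\ge s\int_0^{t_0}\P\big(s\rho(te_d,s^{-1}X)\in I\big)\,\mathrm dt\\
&\ge c\int_0^{t_0}\P\big(X\in\mathcal A,\ s\rho(te_d,X)\in I\big)\,\mathrm dt.
\end{align*}
For $\rho\in[\eps,L]$, the set $\{s:s\rho\in I\}$ is a subinterval of $[s_0,s_1]$ of length at least $(r'-r)/L$. Integrating over $s$, we obtain
$$(s_1-s_0)(v(r)-v(r'))\ge c\,t_0\,\P(X\in\mathcal A)\,(r'-r)/L.$$

For $w$, use $\rho(x,\Phi)=\sup\{r\ge0:x\in\Psi_r(\Xi(\Phi))\}$. This function has the same homogeneity. On $\mathcal A$ it also lies in $[\eps,L]$ and is determined by $\Phi\cap B'$, so the same proof applies.
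\end{proof}

\appendix

\section{Optimality of the exponent}\label{app:sharp}

\begin{proof}[Proof of part (ii) of Theorem~\ref{thm:bias}]
Put $L=10M$. Write points as $z=(t,y)\in\R\times\R^{d-1}$, and let $e$ be the first unit vector of $\R^{d-1}$. For $j\in\Z^{d-1}$, consider the $2$-Lipschitz function
$$q_j(t,y)=|y-j-L\sin(t/L)e|.$$
Let $F$ be the union of the disjoint tubes $\{q_j\le1/10\}$, whose axes are the curves $\{q_j=0\}$. It is periodic under $2\pi L\Z\times\Z^{d-1}$. Let $Y$ be uniform in a period cell and $\Theta$ an independent uniform rotation. Then $\Xi=\Theta(F-Y)$ is motion invariant.

For $r=1/100$, the set $U_r(F)$ contains $\{q_j\le1/100\}$. Within one tube, its sections at fixed $t$ are convex, because $q_j$ is convex in $y$. So two points of $U_r(F)$ in the same tube at distance less than $2$ are joined in $U_r(F)$, via the axis, by a path of length less than $4$. A unit ball meets at most $C$ tubes, and therefore $\kappa(r,r)\le C$.

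Fix $x\in W_N$ with $x_d\ge1/2$. Put $z=(t,y)=\Theta^{-1}x+Y$ and $u=\Theta^{-1}e_d$. Then $u$ is uniform on the sphere and, given $\Theta$, the point $z$ is uniform modulo the periods. A point $z'\in F$ is mapped to height $x_d+\langle z'-z,u\rangle$. Along each axis, the height is a constant plus
$$g(t')=u_1t'+u_2L\sin(t'/L).$$

Suppose that $0<u_1<1/100$ and $u_2>1/2$, an event whose probability is positive and depends only on $d$. Then $g$ maps onto $\R$, satisfies $|g''|\le1/L$, and has one local minimum per period. At its critical points $|\cos(t'/L)|<1/50$. Hence the two local maxima adjacent to a local minimum lie at distance between $3L$ and $4L$ from it, and they are higher by at least $L/2$.

Suppose further that $q_j(z)\le1/100$ for some $j$, and that $|t-t^*|\le\sqrt L/10$ for some local minimum $t^*$ of $g$. The conditional probability of this event is $cL^{-1/2}$. The axis of the tube meets $\HI$, so $x\in Z_{\Xi,r}$. On the other hand, $g(t)-g(t^*)\le1/200$. The part of the tube between the two maxima adjacent to $t^*$ therefore has height at least
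$$1/2-1/100-1/200-1/10>0.$$
Its two end sections have height greater than $L/2=5M>1+M$. So $x$ is not connected to $\HI$ in $\Xi\cap D_N$, and $x\notin Z_{\Xi\cap D_N,r}$. Integrating over $x$ proves the claim.
\end{proof}

\section{Divergence of the uncorrected tortuosity estimator}\label{app:tau}

\begin{proposition}
There is an $\R^{d-1}$-stationary ergodic random closed set $\Xi$ with $\tau<\infty$ and $\E[e^{c\gamma_\Xi(o)}\one\{\gamma_\Xi(o)<\infty\}]<\infty$ for all $c>0$, such that the following holds. If the windows satisfy \eqref{eq:window} and $D_N\subset\{x_d\ge-N\}$, then the average of $\gamma_{\Xi\cap D_N}$ over $\{x\in H_{\mathsf I,N}:\gamma_{\Xi\cap D_N}(x)<\infty\}$ tends to infinity almost surely.
\end{proposition}

\begin{proof}
It suffices to consider $d=2$, since we can take the product with $\R^{d-2}$ in the remaining lateral coordinates. For $n\ge1$, put $\eps_n=e^{-n^2}/10$. Let $F_n\subset(0,1)\times\R$ be the union of the two shafts and the connecting bar
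$$[\tfrac14,\tfrac14+\eps_n]\times[-n-1,\tfrac1{10}],\qquad[\tfrac34,\tfrac34+\eps_n]\times[-n-1,2],\qquad[\tfrac14,\tfrac34+\eps_n]\times[-n-1,-n],$$
and of a closed meandering channel in $(0,1/2)\times[1/10,2]$ that leads from the top of the first shaft across $\HO$. We take this channel so thin and long that reaching $\HO$ through it requires length at least $n^2/\eps_n$.

Let $(n_i)_{i\in\Z}$ be independent with $\P(n_i\ge n)=n^{-1/2}$, and let $Y$ be uniform on $[0,1]$ and independent of them. The set $\Xi=\bigcup_i(F_{n_i}+(i+Y,0))$ is stationary and ergodic under horizontal shifts. From the interior of $F_n$ at height $0$, the outlet is reached through the second shaft by a path of length at most $2n+3$. So the exponential moments are at most $\sum_n2\eps_ne^{c(2n+3)}<\infty$, and $\tau<\infty$.

By the Borel--Cantelli lemma, almost surely for all large $N$, some cell within $[-N/2,N/2]$ has $n_i\ge N$. Its bar misses the interior of $D_N$, so paths from its first shaft must use the channel. This shaft contributes at least $n_i^2\ge N^2$ to the integral of $\gamma_{\Xi\cap D_N}$. The set over which we average has measure at most $N$. Hence the average is at least $N$.
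\end{proof}

\begin{thebibliography}{10}

\bibitem{bpr} S. Basu, R. Pollack and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}, 2nd ed. Springer, 2006.

\bibitem{blps} I. Benjamini, R. Lyons, Y. Peres and O. Schramm. Group-invariant percolation on graphs. \emph{Geom. Funct. Anal.} 9 (1999), 29--66.

\bibitem{chiu} S. N. Chiu, D. Stoyan, W. S. Kendall and J. Mecke. \emph{Stochastic Geometry and its Applications}, 3rd ed. Wiley, 2013.

\bibitem{hanisch} K.-H. Hanisch. Some remarks on estimators of the distribution function of nearest neighbour distance in stationary spatial point processes. \emph{Math. Operationsforsch. Statist. Ser. Statist.} 15 (1984), 409--412.

\bibitem{hns} C. Hirsch, D. Neuh\"auser and V. Schmidt. Connectivity of random geometric graphs related to minimal spanning forests. \emph{Adv. Appl. Probab.} 45 (2013), 20--36.

\bibitem{holzer} L. Holzer et al. The influence of constrictivity on the effective transport properties of porous layers in electrolysis and fuel cells. \emph{J. Mater. Sci.} 48 (2013), 2934--2952.

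\bibitem{klartag} B. Klartag. On convex perturbations with a bounded isotropic constant. \emph{Geom. Funct. Anal.} 16 (2006), 1274--1290.

\bibitem{N} M. Neumann, C. Hirsch, J. Stan\v{e}k, V. Bene\v{s} and V. Schmidt. Estimation of geodesic tortuosity and constrictivity in stationary random closed sets. \emph{Scand. J. Stat.} 46 (2019), 848--884. Statements and numbering refer to arXiv:1804.02218.

\bibitem{py} M. D. Penrose and J. E. Yukich. Central limit theorems for some graphs in computational geometry. \emph{Ann. Appl. Probab.} 11 (2001), 1005--1041.

\bibitem{stenzel} O. Stenzel, O. Pecho, L. Holzer, M. Neumann and V. Schmidt. Predicting effective conductivities based on geometric microstructure characteristics. \emph{AIChE J.} 62 (2016), 1834--1843.

\end{thebibliography}
\end{document}
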